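\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}

\title{Positive periodic solutions to indefinite singular equations\\ when the weight has multiple zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation
$$
u''=\frac{f(t)}{u^p},\qquad p>0,
$$
can have a positive periodic solution only if the weight $f$ changes sign and has negative mean. We determine exactly which bounds on the multiplicity $m$ of the zeros of $f$ make these two conditions sufficient. There are two thresholds: $m\le p-1$ at the zeros where $f$ changes sign, and $m<2(p-1)$ (or $m=2$) at the zeros where $f$ has a local minimum. Beyond either threshold we give explicit trigonometric polynomials with no periodic solution. In particular, there is no exponent $p$ for which the two conditions always suffice. The proofs combine a shooting argument, based on the equivalent system
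$$
x'=y,\qquad y'=\frac{p}{p+1}\,\frac{y^2}{x}+f(t),
$$
with a mountain pass argument.
\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 34B16; 34B18; 34C25.}\\
{\footnotesize \textbf{Keywords}. Indefinite weight; Singular equation; Average condition; Shooting method; Mountain pass.}

\section{Introduction and statement of the main result}

This paper is concerned with the \emph{positive} $2\pi$-periodic solutions of
\begin{equation}\label{eq}
u''=\frac{f(t)}{u^p},
\end{equation}
where $p>0$ and $f\not\equiv0$ is continuous and $2\pi$-periodic. Any other period reduces to $2\pi$ by rescaling. Since $u''$ has zero mean, a solution can exist only if $f$ takes both signs. Multiplying by $u^p$ and integrating gives a second restriction, because
$$
\int_0^{2\pi}f\,dt=-p\int_0^{2\pi}u^{p-1}(u')^2\,dt .
$$
Thus a necessary condition for solvability is
\begin{equation}\label{N}
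f\ \mbox{ changes sign}\qquad\mbox{and}\qquad\int_0^{2\pi}f\,dt<0 .
\end{equation}

Several results show that \eqref{N} is often sufficient. Bravo and Torres \cite{BT} proved this for $p=3$ and two-step weights. After the work of Boscaggin, Feltrin and Zanolin \cite{BFZ}, the two-step case was completed by Cagnetta \cite{Ca}: condition \eqref{N} suffices if $p\ge1$, while a further inequality is needed if $p<1$. Continuous weights are harder, because the repulsive force fades near the zeros of $f$. Ure\~na \cite{U1} showed that \eqref{N} suffices when $p\ge2$ and all the zeros are simple. Hakl and Zamora \cite{HZ} obtained, by degree theory, sufficient conditions relating the multiplicities of the zeros to the order of the singularity. In the opposite direction, Ure\~na \cite{U2} constructed, for $p=5/3$, a $C^\infty$ weight which satisfies \eqref{N} and admits no periodic solution.

Prompted by \cite{BT,U1,U2}, Gasull included the search for necessary and sufficient conditions for \eqref{eq} in his list of open problems \cite[Problem 9]{Ga}. The basic question is \emph{for which exponents and which weights the answer is simply \eqref{N}}. As far as we know, it was undecided whether \eqref{N} suffices for all continuous weights when $p\geq 2$, a range containing the Kepler exponent $p=2$ and the exponent $p=3$ of \cite{BT}. The optimal restrictions on the zeros were also unknown. Our aim is to settle both points.

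We say that a zero $z$ of $f$ has \emph{multiplicity} $m\ge1$ if $f$ is of class $C^m$ near $z$ and $f^{(m)}(z)$ is its first nonvanishing derivative there. We call the zero \emph{crossing} if $m$ is odd, and \emph{touching} if $m$ is even and $f^{(m)}(z)>0$. The remaining zeros are local maxima of $f$ and will play no role.

\begin{theorem}\label{main}
Let $p>0$.
\begin{itemize}
\item[(i)] Suppose that all the zeros of $f$ have finite multiplicity and that
\begin{align}
&m\le p-1 &&\mbox{at every crossing zero},\label{H1}\\
&m<2(p-1)\ \mbox{ or }\ m=2 &&\mbox{at every touching zero}.\label{H2}
\end{align}
Then \eqref{eq} has a positive $2\pi$-periodic solution if and only if \eqref{N} holds.
\item[(ii)] Let $m$ be odd and $m>p-1$. For every small $\delta>0$, the weight
\begin{equation}\label{odd}
f(t)=(2+\sin t)(\cos t-\cos\delta)^m
\end{equation}
satisfies \eqref{N}, but \eqref{eq} has no positive $2\pi$-periodic solution.
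\item[(iii)] Let $p\ge2$, and let $m\ge4$ be even with $m\ge2(p-1)$. The conclusion of {\rm(ii)} holds for the weight
\begin{equation}\label{even}
f(t)=(1-\cos t)^{m/2}(\cos t-\cos\delta).
\end{equation}
\end{itemize}
\end{theorem}

The weight \eqref{odd} has two crossing zeros of multiplicity $m$. The weight \eqref{even} has two simple zeros and one touching zero of multiplicity $m$. So the three parts leave no gap, and the following classification is immediate.

\begin{corollary}\label{cor}
Let $k\geq1$ be odd and $l\geq0$ be even. Consider the weights whose zeros have finite multiplicity, at most $k$ at crossing zeros and at most $l$ at touching zeros. Condition \eqref{N} is sufficient throughout this class if and only if
$$
k\le p-1\qquad\mbox{and}\qquad\big(\,l<2(p-1)\ \mbox{ or }\ l=2\,\big).
$$
In particular, \eqref{N} is sufficient for all weights with zeros of multiplicity at most $n$ if and only if $p\ge2\lceil n/2\rceil$. For no $p>0$ is it sufficient for all trigonometric polynomials.
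\end{corollary}

One part of Theorem \ref{main} was known. If $m\le p-1$ at all crossing \emph{and} touching zeros $z$, then $\int f^+(t)|t-z|^{-p}\,dt$ diverges at each of them, and collisions with $u=0$ are excluded a priori. This is the regime of \cite{U1,HZ}, and we claim no novelty for it. Part (i) roughly doubles the admissible multiplicity of touching zeros. In the new range existence is a finer matter: an even weight may have periodic solutions and yet no even one (Remark \ref{symmetry}). Part (ii) extends the nonexistence in \cite{U2} from $p=5/3$ to all exponents, with explicit weights and the least possible multiplicity. Part (iii) shows that the second threshold is optimal as well. We do not give a criterion for each individual weight violating \eqref{H1} or \eqref{H2}; see Remark \ref{beyond}.

\smallbreak
Our starting point is the method used by Boscaggin and Garrione \cite{BG} for a Neumann problem. A change of variables due to Boscaggin and Zanolin \cite{BZ} turns the weight into an additive forcing, at the price of a term quadratic in the velocity, whose sign can be exploited. One then shoots across the positive and the negative hump of the weight, and compares the data at the points where the sign changes. In our setting, the quadratic term yields upper bounds and confines the repulsion to a short bounce (for bouncing solutions in this context, compare \cite{U2}). Parts (ii) and (iii) follow by showing that the data coming from the two humps cannot match. For (i), we replace the repulsive singularity by a nonlinearity which, like those in \cite{BG}, vanishes at zero and decreases at infinity. We then select a mountain pass solution in the manner of Ghoussoub and Preiss \cite{GP}, and exclude collisions by shifting them in time.

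Theorem \ref{main} is proved in Section \ref{sec2}. Section \ref{sec3} collects some consequences and comments.

\section{Proof of Theorem \ref{main}}\label{sec2}

Below, $c$ and $C$ denote positive constants which may change from line to line and do not depend on the small parameters $\delta$ and $\eps$. We write
$$
\gamma=\frac{m+1-p}{p+1}\qquad\mbox{and, if $p>1$,}\qquad G(s)=\frac{s^{1-p}}{p-1}.
$$

\subsection{A preliminary lemma}

Following \cite{BZ,BG}, we set $x=u^{p+1}/(p+1)$ and $y=u^pu'$. Equation \eqref{eq} becomes
\begin{equation}\label{sys}
x'=y,\qquad y'=\frac p{p+1}\,\frac{y^2}{x}+f(t).
\end{equation}
The quadratic term is negligible for large solutions, and it is always nonnegative. These two facts give the two parts of the next lemma.

\begin{lemma}\label{prel}
{\rm(a)} Let $|f|\le A$ and $\int_0^{2\pi}f\le-B<0$. There is $M=M(A,B,p)\ge1$ such that $u\le M$ for every $2\pi$-periodic $C^2$ function $u$ which solves \eqref{eq} at the points where $u\ge1$.

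{\rm(b)} Let $u$ be a positive solution on the interval with endpoints $t_0\neq t$. Suppose that $u'(t_0)=0$, that $f\ge0$ on this interval, and that
\begin{itemize}
\item $f(t)\le C_1|t-t_0|^m$;
\item $f\ge c_1f(t)$ on a subinterval of length $|t-t_0|/9$ of the middle third.
\end{itemize}
Then $u''(t)\le C|t-t_0|^{\gamma-1}$, where $C$ depends only on $p$, $c_1$ and $C_1$.
\end{lemma}

\begin{proof}
(a) Let $N=\max u\geq2$, and start from a maximum point. As long as $u\ge N/2$, we have $|u''|\le A(2/N)^p$. If $N$ is large, this persists for a whole period, and $|u'|\le CN^{-p}$. Hence $x\ge cN^{p+1}$ and $|y|\le C$. Integrating the second equation in \eqref{sys}, we get $B\le CN^{-p-1}$, which bounds $N$.

(b) Since $x''\ge f$, $x(t_0)>0$ and $x'(t_0)=0$,
$$
x(t)\ge\int_{t_0}^t(t-s)f(s)\,ds\ge\frac{c_1}{27}(t-t_0)^2f(t).
$$
Therefore $u''(t)\le Cf(t)^{1/(p+1)}|t-t_0|^{-2p/(p+1)}\le C|t-t_0|^{\gamma-1}$.
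\end{proof}

\subsection{The shooting argument}\label{shooting}

Here we prove (ii) and (iii). Let $f$ be one of the weights \eqref{odd}, \eqref{even}, and put $\psi(t)=\cos t-\cos\delta$. In both cases $m>p-1$, that is, $\gamma>0$. As $\delta\to0$, the weight converges uniformly to a function which is negative on $]0,2\pi[$. Thus \eqref{N} holds for small $\delta$.

Suppose, by contradiction, that there are positive periodic solutions $u$ along a sequence $\delta\to0$. The symbol $o(1)$ refers to this sequence. By Lemma \ref{prel}(a), $u\le M$. The derivative $u'$ is strictly increasing on $[-\delta,\delta]$ and strictly decreasing on $[\delta,2\pi-\delta]$. Hence
$$
v_+:=u'(\delta)>0,\qquad v_-:=-u'(-\delta)>0,
$$
and $u'$ has exactly one zero $t_0$ in $]-\delta,\delta[$.

On $[\pi/2,3\pi/2]$ we have $u''\le-c$. This implies $u(\pi)\ge c$, and also
$$
u(2\pi-\delta)-u(\delta)\le(2\pi-2\delta)v_+-c .
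$$
Adding $u(\delta)-u(-\delta)\le2\delta v_+$, we get $v_+\ge c$. Reversing time gives the same bound for $v_-$, so that
\begin{equation}\label{vlow}
v_\pm\ge c .
\end{equation}
Finally, $\psi$ is concave and nonnegative on $[-\delta,\delta]$. Therefore, for $t\in[-\delta,\delta]$,
\begin{equation}\label{third}
\psi\ge\psi(t)/3\quad\mbox{on the middle third of the interval between $t_0$ and $t$.}
\end{equation}

\subsubsection*{Proof of (ii)}

\emph{Step 1: across the negative hump.} We show that, along a subsequence, $v_\pm$ converge and $\lim v_+>\lim v_-$.

For $t\in\,]\delta,2\pi-\delta[$, let $d(t)$ be the distance from the endpoints. Concavity and $u(\pi)\ge c$ give $u\ge cd$, while $|f|\le3d^m$. So $|u''|\le Cd^{m-p}$, where $m-p>-1$. It follows that $v_\pm$ are bounded and that, along a subsequence, $u$ converges in $C^1_{\rm loc}(]0,2\pi[)$ to some $U\in C^1([0,2\pi])$, with
$$
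U'(0)=\lim v_+,\qquad U'(2\pi)=-\lim v_-,\qquad U(t)\ge c\min\{t,2\pi-t\},
$$
and
$$
U''=-(2+\sin t)(1-\cos t)^m\,U^{-p}\quad\mbox{in }]0,2\pi[ .
$$
Moreover $U(0)=U(2\pi)$, because $|u(\delta)-u(-\delta)|\le C\delta$.

The function $W(t)=U(2\pi-t)-U(t)$ vanishes at $0$ and $\pi$. In $]0,\pi[$ it satisfies
$$
W''=V(t)W+2\sin t\,(1-\cos t)^m\,U^{-p}>V(t)W ,
$$
where $0\le V(t)\le Ct^{2m-p-1}$ by the mean value theorem. The potential $V$ is integrable, since $2m\ge m+1>p$. By the maximum principle, $W\le0$, and clearly $W\not\equiv0$. If $W'(0)=0$, then $|W(t)|\le\int_0^t(t-s)V|W|\,ds$, and Gronwall's lemma gives $W\equiv0$. Hence $\lim(v_--v_+)=W'(0)<0$.

\smallbreak
\emph{Step 2: across the positive hump.} We show that $\lim v_+\le\lim v_-$.

Put $d_0=\delta-|t_0|$, fix a small $\theta>0$, and let $I=[t_0-\theta d_0,t_0+\theta d_0]$. Since $\psi$ is concave and nonnegative on $[t_0-d_0,t_0+d_0]$, we have $|\psi-\psi(t_0)|\le\theta\psi(t_0)$ on $I$. Thus
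$$
\max_If\le\Lambda^2\min_If,\qquad\Lambda=1+C\theta\le2,
$$
with $C$ independent of $\theta$. Choose $t_-<t_0<t_+$ in $I$ such that $u(t_-)=u(t_+)$ and one of $t_\pm$ is an endpoint of $I$. From
$$
\tfrac12u'(t)^2=\int_{t_0}^tf\,u^{-p}u'\,ds
$$
we see that, within $I$, the speeds at equal heights on the two sides of $t_0$ have ratio in $[1/\Lambda,\Lambda]$. The same is then true of the travel times. Hence
$$
u'(t_+)\le\Lambda|u'(t_-)|,\qquad|t_\pm-t_0|\ge\theta d_0/2 .
$$
If $t\in[-\delta,\delta]$ and $|t-t_0|\ge\theta d_0/2$, then
$$
\psi(t)\le\delta-|t|\le d_0+|t-t_0|\le(1+2/\theta)|t-t_0| .
$$
By this and \eqref{third}, Lemma \ref{prel}(b) applies and gives $u''(t)\le C_\theta|t-t_0|^{\gamma-1}$. Consequently
$$
v_+\le u'(t_+)+C_\theta\delta^\gamma\le\Lambda v_-+C_\theta\delta^\gamma .
$$
Letting first $\delta\to0$ and then $\theta\to0$, we contradict Step 1. \qed

\subsubsection*{Proof of (iii)}

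The hypotheses imply $m>p$. Since $f$ is even, we may assume $t_0\ge0$. We set
$$
w(t)=u(-t)-u(t),\qquad b=\min\{2t_0,\delta\},\qquad\omega=\max_{[b,\delta]}|w| .
$$

\emph{Step 1: the bounce is confined to a neighbourhood of $t_0$.} Let $t\in[-\delta,\delta]$ satisfy $t\ne t_0$ and $|t-t_0|\ge t_0/2$. Then $|t|\le3|t-t_0|$, so $f(t)\le C|t-t_0|^m\psi(t)$. The middle third between $t_0$ and $t$ contains an interval of length $|t-t_0|/9$ on which $|s|\ge|t-t_0|/18$. By \eqref{third}, $f(s)\ge cf(t)$ on that interval. Lemma \ref{prel}(b) now yields
\begin{equation}\label{tail}
\int_{[-\delta,\delta]\cap\{|t-t_0|\ge t_0/2\}}u''\,dt\le C\delta^\gamma .
\end{equation}
If $t_0=0$, this contradicts \eqref{vlow}. So $t_0>0$, and
\begin{equation}\label{speeds}
u'=-v_-+o(1)\ \mbox{ on }[-\delta,t_0/2],\qquad u'=v_++o(1)\ \mbox{ on }[3t_0/2,\delta],
\end{equation}
where the second interval may be empty. In particular,
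\begin{equation}\label{ulow}
u\ge ct_0\ \mbox{ on }[-b,t_0/4],\qquad u(t)\ge c|t|\ \mbox{ for }2t_0\le|t|\le\delta .
\end{equation}
Also, $|u'|\ge c_2$ at both endpoints of $Z=[t_0/4,b]$, for a constant $c_2>0$.

\smallbreak
\emph{Step 2: across the positive hump.} We claim that
\begin{equation}\label{inner}
v_+-v_-\le o(1)\,(t_0+\omega).
\end{equation}
The energy $\frac12(u')^2+fG(u)$ has derivative $f'G(u)$, and $f(\pm\delta)=0$. Since $f'$ is odd,
\begin{equation}\label{split}
\begin{split}
\tfrac12(v_+^2-v_-^2)={}&\int_{-b}^{t_0/4}f'G(u)\,dt+\int_b^\delta f'(t)\big[G(u(t))-G(u(-t))\big]dt\\
&+\int_Zf'G(u)\,dt .
\end{split}
\end{equation}
On $[-\delta,\delta]$ we have $|f'|\le C\delta^2|t|^{m-1}$. By \eqref{ulow}, the first integral is at most $C\delta^2t_0^{m+1-p}=o(t_0)$. The second is at most $C\delta^2\omega\int_0^\delta t^{m-1-p}\,dt=o(\omega)$.

On $Z$, the factor $\psi$ is decreasing, so $f'\le Cf/t_0$. The third integral is therefore at most $Ct_0^{-1}\int_Zuu''\,dt$. Let $F=C\delta^2t_0^m$ be an upper bound for $f$ on $Z$. Put $h=KF^{1/(p-1)}$, with the constant $K$ so large that $FG(h)\le c_2^2/4$. Take $t\in Z$ with $u(t)\ge h$, and integrate $(\frac12(u')^2)'=fu^{-p}u'$ between $t$ and the endpoint of $Z$ lying on the same side of $t_0$. This gives $\frac12u'(t)^2\ge\frac12c_2^2-FG(h)\ge\frac14c_2^2$. Separating the sets $\{u<h\}$ and $\{u\ge h\}$, we obtain
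$$
\int_Zuu''\,dt\le h(v_++v_-)+CF\int_h^Ms^{1-p}\,ds .
$$
If $p>2$, the last term is at most $Ch$, and $h=C\delta^{2/(p-1)}t_0^{m/(p-1)}=o(t_0^2)$ because $m\ge2(p-1)$. If $p=2$, the last term is at most $Ch\log(M/h)\le C\sqrt h$, and $\sqrt h\le C\delta t_0^2$ because $m\ge4$. In both cases the third integral in \eqref{split} is at most $o(1)(v_++v_-)t_0$. Dividing \eqref{split} by $v_++v_-$ and using \eqref{vlow}, we get \eqref{inner}.

\smallbreak
\emph{Step 3: the solution is not symmetric.} Since $\omega\le M$, \eqref{inner} gives $v_+\le v_-+o(1)$. By \eqref{speeds} and convexity,
$$
u(-b)-u(t_0)\ge(v_--o(1))\big(b+\tfrac{t_0}2\big),\qquad u(b)-u(t_0)\le(v_-+o(1))(b-t_0).
$$
Subtracting, and recalling that $b\le2t_0$, we find
\begin{equation}\label{wb}
w(b)\ge ct_0 .
\end{equation}

\emph{Step 4: across the negative hump.} We have $w''=f(t)[u(-t)^{-p}-u(t)^{-p}]$. On $[\delta,\pi]$ this reads $w''=V(t)w$ with $V\ge0$, and $w(\pi)=0$. Shooting backward from $\pi$, we see that either $w\equiv0$ on $[\delta,\pi]$, or $|w|$ is positive and convex on $[\delta,\pi[$. Since $w'(\delta)=v_--v_+$, in both cases
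$$
w(\delta)=\sigma(v_+-v_-)\qquad\mbox{for some }\sigma\in[0,\pi].
$$
If $b<\delta$, then \eqref{ulow} gives $|w''|\le C\delta^2t^{m-p-1}\omega$ on $[b,\delta]$. As $m>p$, it follows that
$$
w(t)=(\sigma+\delta-t)(v_+-v_-)+o(\omega)\qquad\mbox{uniformly on }[b,\delta];
$$
this is trivially true also if $b=\delta$. Put $\ell=(\sigma+\delta-b)(v_+-v_-)$. Then $\omega\le2|\ell|$ and $w(b)=(1+o(1))\ell$. By \eqref{wb}, $\ell>0$ and
$$
0<t_0+\omega\le C\ell\le C(v_+-v_-).
$$
This contradicts \eqref{inner}. \qed

\subsection{The mountain pass argument}

We now prove (i). Assume \eqref{N}, \eqref{H1} and \eqref{H2}. The weight has finitely many zeros in a period and at least two of them are crossing, so $p\ge2$. The crossing zeros divide the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ into open \emph{positive arcs}, where $f\ge0$, and open \emph{negative arcs}, where $f\le0$.

\subsubsection*{Step 1: a truncated problem}

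For small $\eps\in\,]0,1[$, define
$$
g_+(s)=\begin{cases}s^{-p}&s\ge\eps,\\ \eps^{-p-1}\max\{s,0\}&s<\eps,\end{cases}
\qquad g_-(s)=\max\{s,\eps\}^{-p},
$$
and $G_\pm(s)=\int_s^{+\infty}g_\pm$. The functions $G_\pm$ are positive and nonincreasing, and equal $G$ on $[\eps,+\infty[$. The critical points of the $C^1$ functional
$$
J(u)=\int_{\mathbb T}\Big(\tfrac12(u')^2-f^+G_+(u)+f^-G_-(u)\Big)dt,\qquad u\in H^1(\mathbb T),
$$
are the periodic $C^2$ solutions of
\begin{equation}\label{trunc}
u''=f^+g_+(u)-f^-g_-(u).
\end{equation}

For fixed $\eps$, the Palais--Smale condition holds at every positive level. Indeed, let $(u_n)$ be a Palais--Smale sequence at such a level, and let $\bar u_n$ be the mean of $u_n$. Since $G_+$ is bounded, $\|u_n'\|_2$ and $\int f^-G_-(u_n)$ are bounded. Hence $\bar u_n$ is bounded from below. If $\bar u_n\to+\infty$, then $g_\pm(u_n)$ and $G_\pm(u_n)$ tend to zero uniformly. Testing with $u_n-\bar u_n$ would give $\|u_n'\|_2\to0$, and so $J(u_n)\to0$. Thus $(u_n)$ is bounded, and it has a convergent subsequence because $\nabla J$ is a compact perturbation of the identity.

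If $\min u=r\ge1$, then $|G(u)-G(r)|\le\sqrt{2\pi}\,r^{-p}\|u'\|_2$, and therefore
$$
J(u)\ge G(r)\Big|\int_{\mathbb T}f\Big|-Cr^{-2p}.
$$
So there are $R\geq1$ and $\beta_*>0$, independent of $\eps$, such that $J>0$ on $\{\min u\ge R\}$ and $J\ge\beta_*$ on $\{\min u=R\}$. Fix a constant function $R'>R$ with $J(R')<\beta_*/2$. Let $\Gamma$ be the set of paths in $H^1(\mathbb T)$ which start at $R'$ and end in $\{J<0\}$, and put
$$
\beta_\eps=\inf_{\Pi\in\Gamma}\max_\Pi J .
$$
Choose a smooth $e>0$ with $\int fG(e)>0$, by making $e$ very small on an interval where $f>0$. After multiplying $e$ by a small constant, we have $\frac12\|e'\|_2^2<\int fG(e)$. For $\eps<\min e$, the segment from $R'$ to $e$ belongs to $\Gamma$, and the values of $J$ on it do not depend on $\eps$. Every path in $\Gamma$ meets $\{\min u=R\}$. Hence
$$
\beta_*\le\beta_\eps\le\beta^*,
$$
with $\beta^*$ independent of $\eps$.

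Let $\CC$ be the connected component of $\{J<\beta_\eps\}$ containing $R'$. It is open and path connected, so the definition of $\beta_\eps$ gives
\begin{equation}\label{Jpos}
J\ge0\quad\mbox{on }\CC .
\end{equation}
Consequently every path in $\Gamma$ meets $\partial\CC$, where $J=\beta_\eps$.

We claim that \emph{$\partial\CC$ contains a critical point $u_\eps$ of $J$}. This is the localization principle of \cite{GP}, and we include the short proof. If the claim fails, the Palais--Smale condition provides $0<\sigma<\min\{1,\beta_*/4\}$ such that $\|\nabla J\|\ge\sigma$ on $S_2$, where
$$
S_j=\{w:\ {\rm dist}(w,\partial\CC)\le j\sigma,\ |J(w)-\beta_\eps|\le j\sigma\}.
$$
Take a locally Lipschitz field $X$, vanishing outside $S_2$, with $\|X\|\le1$, $\langle\nabla J,X\rangle\le0$ everywhere and $\langle\nabla J,X\rangle\le-\sigma/2$ on $S_1$. Let $\eta$ be its flow at time $\sigma$, and choose $\Pi\in\Gamma$ with $\max_\Pi J<\beta_\eps+\sigma^2/2$. The endpoints of $\Pi$ are fixed by $\eta$, so $\eta(w)\in\partial\CC$ for some $w$ on $\Pi$. The trajectory from $w$ to $\eta(w)$ lies in $S_1$. Hence $J(\eta(w))\le J(w)-\sigma^2/2<\beta_\eps$, a contradiction.

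\subsubsection*{Step 2: passage to the limit}

Write $u=u_\eps$. Testing \eqref{trunc} with $\min\{u,0\}$ shows that $u\ge0$, and Lemma \ref{prel}(a) gives $u\le M$. On a negative arc we have $u''\le-f^-M^{-p}$. So $u\ge c$ on every compact subset of such an arc, with $c$ depending on the subset.

Since $0\le\eps^{p-1}G_-(u)\le p/(p-1)$, dominated convergence gives $\int f^-G_-(u)=o(\eps^{1-p})$. We have $sg_-(s)\le(p-1)G_-(s)$ for $s\ge0$, so testing \eqref{trunc} with $u$ yields $\|u'\|_2^2\le(p-1)\int f^-G_-(u)$. As $J(u)>0$, we conclude that
\begin{equation}\label{small}
\int_{\mathbb T}f^+G_+(u)\,dt=o(\eps^{1-p}).
\end{equation}

Let $I$ be a compact interval on which $f>0$. Convexity on the positive arcs and $0\le u\le M$ give $|u'|\le C$ on $I$. Hence $\int_Ig_+(u)\le C\int_Iu''\le C$. By \eqref{small}, the measure of $I\cap\{u\le\eps\}$ tends to zero. So there is a point of $I$ where $u>\eps$ and $u^{-p}\le C$. The total variation of $G_+(u)$ on $I$ is at most $\max_I|u'|\int_Ig_+(u)\le C$. Therefore $G_+(u)\le C$ on $I$, and $u\ge c$ on $I$ for small $\eps$.

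On the closure of a positive arc, consider the energy $\frac12(u')^2+fG_+(u)$. We have just bounded it away from the zeros of $f$. Near a zero its derivative is $f'G_+(u)$, so it increases as $t$ moves away from the zero. It is therefore bounded on the whole arc. On the negative arcs $u'$ is monotone. Altogether,
\begin{equation}\label{lip}
|u_\eps'|\le L,\qquad f^+G_+(u_\eps)\le C\qquad\mbox{on }\mathbb T,
\end{equation}
with $L$ independent of $\eps$.

Along a sequence $\eps\to0$, the functions $u_\eps$ converge uniformly to a Lipschitz function $U\ge0$. This limit can vanish only at crossing or touching zeros of $f$. On $\{U>0\}$ the convergence is locally $C^2$, and $U$ solves \eqref{eq}. It remains to prove that $U>0$ everywhere.

Suppose that $U$ vanishes at a zero of multiplicity $m$, which we place at $t=0$. Then $U(t)\le L|t|$. On a one-sided neighbourhood of $0$ where $f>0$, we have $\int fU^{-p}=\int U''\le2L$. So $|t|^{m-p}$ is integrable, that is, $m>p-1$. By \eqref{H1}, the zero is touching. Fix a small $\rho>0$ such that, for $0<|t|\le\rho$,
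\begin{equation}\label{germ}
\begin{gathered}
ct^m\le f\le Ct^m,\qquad tf'>0,\qquad f''\ge ct^{m-2},\\
f''\ge2f'/t\quad\mbox{if }m\ge4 .
\end{gathered}
\end{equation}
Since $p\ge2$ and $U\le L|t|$, Fatou's lemma gives
\begin{equation}\label{blow}
\int_{-r}^rG_+(u_\eps)\,dt\to+\infty\qquad\mbox{for every }r>0 .
\end{equation}

\subsubsection*{Step 3: shifting the collision}

The next lemma exploits the fact that $u_\eps$ lies on $\partial\CC$.

\begin{lemma}\label{shift}
There is $\kappa>0$ with the following property. Let $0<r<\rho$, and let $\xi$ be continuous and piecewise $C^1$, with $\xi=1$ on $[-r,r]$ and $\xi=0$ outside $]-\rho,\rho[$. Then
$$
\kappa\,\limsup_{\eps\to0}\int_{-r}^rt^{m-2}G_+(u_\eps)\,dt\le\int_{r<|t|<\rho}\Big[(U')^2(\xi')^2-(f'\xi^2)'G(U)\Big]dt .
$$
\end{lemma}

\begin{proof}
For small $|s|$, the map $\Phi_s(t)=t+s\xi(t)$ is a bi-Lipschitz homeomorphism of $\mathbb T$. For smooth $w$, put $w_s=w\circ\Phi_s^{-1}$; this is a continuous path in $H^1(\mathbb T)$. A change of variable gives
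\begin{align*}
J(w_s)-J(w)={}&\frac12\int_{-\rho}^\rho(w')^2\Big(\frac1{1+s\xi'}-1\Big)dt\\
&-\int_{-\rho}^\rho\big[f(t+s\xi)(1+s\xi')-f(t)\big]G_+(w)\,dt .
\end{align*}
The square bracket equals $s(f\xi)'+\frac{s^2}2(f'\xi^2)'+o(s^2)$, uniformly in $t$. We use this expansion for $|t|>r$. For $|t|\le r$ we use instead
\begin{align*}
f(t+s)-f(t)-sf'(t)&\ge cs^2\int_0^1(1-\theta)(t+\theta s)^{m-2}\,d\theta\\
&\ge\frac\kappa2\,s^2\big(t^{m-2}+s^{m-2}\big).
\end{align*}
The first inequality comes from \eqref{germ}. The second holds because the integral is a homogeneous polynomial of degree $m-2$ in $(t,s)$, positive away from the origin. We obtain
\begin{equation}\label{expansion}
\begin{split}
J(w_s)\le{}&J(w)+\lambda(w)s+\frac{s^2}2\Big[Q(w)-\kappa P(w)+\nu(s)B(w)\Big]\\
&-\frac\kappa2\,s^m\int_{-r}^rG_+(w)\,dt .
\end{split}
\end{equation}
Here $\lambda(w)$ does not depend on $s$, the function $\nu(s)\ge0$ depends only on $f$ and $\xi$ and tends to zero with $s$, and
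\begin{gather*}
Q(w)=\int_{r<|t|<\rho}\big[(w')^2(\xi')^2-(f'\xi^2)'G_+(w)\big]dt,\\
P(w)=\int_{-r}^rt^{m-2}G_+(w)\,dt,\qquad B(w)=\int_{r<|t|<\rho}\big[(w')^2+G_+(w)\big]dt .
\end{gather*}
As $\eps\to0$, $B(u_\eps)$ stays bounded and $Q(u_\eps)$ tends to the right-hand side of the statement.

Suppose the statement is false. Then there are $s_0,\tau>0$ such that, along a subsequence, the bracket in \eqref{expansion} is at most $-\tau$ for $w=u_\eps$ and $|s|\le s_0$. Since $u_\eps\in\partial\CC$ and $\CC$ is open, there is a smooth $w\in\CC$ so close to $u_\eps$ that the bracket is still nonpositive for $|s|\le s_0$, and
$$
\int_{-r}^rG_+(w)\,dt\ge\int_{-r}^rG_+(u_\eps)\,dt-1 .
$$
Let $s$ run from $0$ to $s_1=\pm s_0$, with the sign chosen so that $\lambda(w)s\le0$. Along this path $J(w_s)\le J(w)<\beta_\eps$, so $w_{s_1}\in\CC$. On the other hand,
$$
J(w_{s_1})\le\beta^*-\frac\kappa2\,s_0^m\Big(\int_{-r}^rG_+(u_\eps)\,dt-1\Big),
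$$
which is negative for small $\eps$ by \eqref{blow}. This contradicts \eqref{Jpos}.
\end{proof}

\subsubsection*{Step 4: conclusion}

Applying Lemma \ref{shift} with a fixed $\xi$, we get
\begin{equation}\label{bound}
\int_{-\rho}^\rho t^{m-2}G_+(u_\eps)\,dt\le C .
\end{equation}
If $m=2$, this contradicts \eqref{blow}. So let $m\ge4$. By \eqref{H2}, $a:=m/(p-1)<2$.

We first show that $U$ has no corner at $0$. From the definitions, $g_+\le CG_+^{p/(p-1)}$, and \eqref{lip} gives $G_+(u_\eps)\le Ct^{-m}$. Hence
$$
u_\eps''=fg_+(u_\eps)\le C|t|^{2-a}\;t^{m-2}G_+(u_\eps)\qquad\mbox{for }0<|t|\le\rho .
$$
By \eqref{bound}, $U'(t)-U'(-t)\le Ct^{2-a}$ for $0<t\le\rho$. Since $U$ is convex on $[-\rho,\rho]$ with its minimum at $0$, it follows that $U'(t)\to0$ as $t\to0$.

Let $E=\frac12(U')^2+fG(U)$. Then $E'=f'G(U)$, so $E$ is monotone on each side of $0$. By \eqref{bound} and Fatou's lemma, $t^{-2}fG(U)$ is integrable. Thus $fG(U)$ has lower limit zero on each side of $0$, and $E(t)\to0$ as $t\to0$.

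The right-hand side in Lemma \ref{shift} is nonnegative and quadratic in $\xi$. Keeping $\xi$ fixed and shrinking $r$, we deduce by monotone convergence that
\begin{equation}\label{stab}
\int_{-\rho}^\rho(f'\xi^2)'G(U)\,dt\le\int_{-\rho}^\rho(U')^2(\xi')^2\,dt\le2\int_{-\rho}^\rho E\,(\xi')^2\,dt .
\end{equation}
This holds for every continuous, piecewise $C^1$ function $\xi$ which vanishes outside $]-\rho,\rho[$ and is a nonzero constant near $0$. We choose
$$
\xi(t)=\chi(t)\max\{|t|,r\}^{-1/2},\qquad0<r<\rho/2,
$$
where $\chi$ is a fixed cut-off function equal to $1$ on $[-\rho/2,\rho/2]$. The contribution of $\{|t|\ge\rho/2\}$ to \eqref{stab} does not depend on $r$. By \eqref{germ},
$$
(f'\xi^2)'=\frac{f''}r\ge\frac{f'}{r^2}\ \mbox{ on }]0,r[,\qquad(f'\xi^2)'=\frac{f''}t-\frac{f'}{t^2}\ge\frac{f'}{t^2}\ \mbox{ on }]r,\rho/2[ .
$$
Integrating by parts, we find
$$
\int_0^{\rho/2}(f'\xi^2)'G(U)\,dt\ge\frac{E(r)}{r^2}+\int_r^{\rho/2}\frac{E'}{t^2}\,dt\ge2\int_r^{\rho/2}\frac E{t^3}\,dt ,
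$$
whereas
$$
2\int_0^{\rho/2}E\,(\xi')^2\,dt=\frac12\int_r^{\rho/2}\frac E{t^3}\,dt .
$$
The same estimates hold for $t<0$. Letting $r\to0$ in \eqref{stab}, we conclude that $E/|t|^3$ is integrable near $0$.

However, convexity gives $E\ge\frac12(U/t)^2$, and also $E\ge ct^mU^{1-p}$. Therefore
$$
E^{(p+1)/2}=E^{(p-1)/2}\,E\ge c|t|^{m+1-p},\qquad\mbox{that is,}\qquad E\ge c|t|^{2\gamma}.
$$
Since $m<2(p-1)$, we have $\gamma<1$, so $E/|t|^3$ is not integrable. This contradiction shows that $U>0$, and Theorem \ref{main} is proved. \qed

\section{Some further remarks}\label{sec3}

\begin{remark}\label{symmetry}
\textbf{Symmetry breaking.}
Let $p\ge2$, and let $m>p-1$ be even and satisfy \eqref{H2}; for instance, $p=m=2$. For small $\delta$, Theorem \ref{main}(i) gives a periodic solution for the even weight \eqref{even}. No periodic solution is even. Indeed, an even one would have $t_0=0$, which is excluded by \eqref{vlow} and \eqref{tail}, and the proof of these estimates used only $m>p-1$. So there are at least two periodic solutions, $u(t)$ and $u(-t)$, while the Neumann problem on $[0,\pi]$ has none. The usual reduction of the periodic problem to the Neumann one, as in \cite{BG,BZ}, cannot detect these solutions.
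\end{remark}

\begin{remark}
\textbf{Generic weights.}
The proof of (ii) still works if $2+\sin t$ is replaced by continuous functions converging uniformly to it as $\delta\to0$; one only adds $o(1)$ to $\Lambda$. Hence nonexistence holds for $k(t)(\cos t-\cos\delta)^m$ whenever $\delta$ and $\|k-2-\sin\|_\infty$ are small. If $m=1$, every $C^1$-small perturbation of \eqref{odd} has this form, after a translation and a small change of $\delta$. So for each $p<2$ there is a nonempty $C^1$-open set of weights satisfying \eqref{N} with no periodic solution. Weights with only simple zeros are open and dense in $C^1$. Thus \eqref{N} is sufficient for a $C^1$-generic weight if and only if $p\ge2$.
\end{remark}

\begin{remark}\label{beyond}
\textbf{Beyond the thresholds.}
When \eqref{H1} fails, solvability is not determined by the zeros of $f$, their multiplicities and the integrals $\int f^\pm$. Let $p\ge1$, and compare \eqref{odd} with
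$$
f(t)=2(\cos t-\cos\delta)^m .
$$
The two weights share all these data, but the second one admits a periodic solution for small $\delta$.

To see this, shoot from $u(0)=\alpha$, $u'(0)=0$, as in \cite{BZ}. Let $\mathcal A$ be the open set of those $\alpha>0$ for which $u$ exists on $[0,\pi]$ and $u'(\pi)>0$. Large values of $\alpha$ are not in $\mathcal A$, because $y(\pi)\to\int_0^\pi f<0$ in \eqref{sys}. As $\alpha\to0$, the inequality $x''\ge f$ keeps $u(\delta/2)$ away from zero, so that
$$
u'(\delta/2)^2\ge c\int_\alpha^{u(\delta/2)}s^{-p}\,ds\to+\infty ,
$$
with $c$ depending on $\delta$. Then $u$ and $u'$ remain large up to $\pi$, and small values of $\alpha$ are in $\mathcal A$. For $\alpha\in\mathcal A$ the solution is increasing on $[0,\pi]$. A positive boundary point of $\mathcal A$ therefore gives a positive solution with $u'(\pi)=0$, and its even extension is periodic.

A criterion valid for every continuous weight, as requested in \cite[Problem 9]{Ga}, would thus have to involve the global shape of $f$. Whether one can be given in explicit form remains open.
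\end{remark}

\end{document}
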